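# Co-moving quantum fluctuations and self-bound droplets in a density-dependent gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lee-Huang-Yang (LHY) energy of bosons coupled to a density-dependent gauge potential is derived at arbitrary flow velocity. The resulting energy of a moving droplet differs at leading order from the one used previously, and gives dilute liquids in three and two dimensions. Droplets of finite atom number are proved to exist as global minimizers of the energy functional, and the gauge potential is shown to prevent collapse even without the LHY term. In one dimension the zero-range ground-state energy of the full $N$-body Hamiltonian is obtained for every coupling $a$ and total momentum, together with the sharp collapse threshold $N\arctan(|a|/\hbar)=\pi$.

*Introduction.* When the mean-field interactions in a Bose gas nearly cancel, its state is decided by the zero-point energy first calculated by Lee, Huang and Yang [1]. This energy can stabilize self-bound droplets in three [2] and fewer [3] dimensions, as observed in dipolar gases and mixtures [4].

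A different route to self-binding is a vector potential proportional to the density [5,6], which has been realized in continuum condensates [7]. On a lattice, chiral binding has been observed for pairs and predicted for three and four atoms [8]. In the one-dimensional continuum the gauge coupling consists of a two-body current term and a three-body term. Without the latter it is the derivative nonlinear Schrödinger model, whose bound states follow from the Bethe ansatz [9–11]. For the full theory, Griguolo and Seminara [12] solved the two-body problem, identified the derivative model as a renormalization-group fixed point, and conjectured the form of the $N$-body energy.

Edmonds and Öhberg [13] joined these subjects by calculating the LHY energy of the gauge theory at zero canonical momentum. They used it to predict moving droplets in the homogeneous limit in three and two dimensions, and flat-top solitary waves in one. The theory is not Galilean invariant, however, so that calculation does not give the fluctuation energy of a moving droplet. Here we obtain the energy at any velocity, and find that several of these predictions change. We then go beyond the homogeneous limit in two and three dimensions, and beyond the Bogoliubov approximation in one.

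*Beyond-mean-field model.* We set $\hbar=m=1$ and write the gauge potential as ${\bf a}\hat\psi^\dagger\hat\psi$ with ${\bf a}=a\,{\bf e}_x$. Reflection reverses the sign of $a$, so we may take $a>0$. In first-quantized form, the normal-ordered Hamiltonian of Ref. [13] (its Eq. (4)) is

$$
\hat H_g=\sum_j\frac{\hat{\bf p}_j^2}{2}+\sum_{j<k}\big[g-{\bf a}\cdot(\hat{\bf p}_j+\hat{\bf p}_k)\big]\delta({\bf r}_{jk})+3a^2\sum_{j<k<l}\delta({\bf r}_{jk})\delta({\bf r}_{kl}),\tag{1}
$$

where ${\bf r}_{jk}={\bf r}_j-{\bf r}_k$. Multiplying the wave function by $\exp(i{\bf p}\cdot\sum_j{\bf r}_j)$ shifts every momentum by ${\bf p}$, which gives the exact map

$$
\hat H_g\ \to\ \hat H_{g-2{\bf a}\cdot{\bf p}}+{\bf p}\cdot\hat{\bf P}+Np^2/2,\tag{2}
$$

with $\hat{\bf P}$ the total momentum.

Consider a condensate of density $n$ and canonical momentum ${\bf p}$, whose mean-field velocity is ${\bf v}={\bf p}-n{\bf a}$. We apply Eq. (2) and put $g'=g-2{\bf a}\cdot{\bf p}$. An atom excited to ${\bf k}$ then has interaction energy $2n(g'-{\bf a}\cdot{\bf k})+9a^2n^2/2$. The chemical potential is $ng'+3a^2n^2/2$ and the pairing amplitude is $c^2=ng'+3a^2n^2$. The Bogoliubov Hamiltonian is therefore

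$$
\sum_{{\bf k}\ne0}\Big\{\Big[\frac{k^2}{2}+c^2+{\bf k}\cdot({\bf v}-n{\bf a})\Big]\hat b^\dagger_{\bf k}\hat b_{\bf k}+\frac{c^2}{2}\big(\hat b_{\bf k}\hat b_{-\bf k}+{\rm h.c.}\big)\Big\},\tag{3}
$$

where

$$
c^2=n(g-2{\bf a}\cdot{\bf v})+a^2n^2 .\tag{4}
$$

Its frequencies are $\mathcal E_k+{\bf k}\cdot({\bf v}-n{\bf a})$ with $\mathcal E_k=k\sqrt{c^2+k^2/4}$, a chiral spectrum of the kind known from one-dimensional mean-field studies [14]. The part odd in ${\bf k}$ cancels from the zero-point energy density $\varepsilon_d=\frac12\int(\mathcal E_k-k^2/2-c^2)\,d^dk/(2\pi)^d$. The standard integrals [1–3] give

$$
\varepsilon_3=\frac{8c^5}{15\pi^2},\qquad \varepsilon_2=\frac{c^4}{8\pi}\ln\frac{c^2}{\Delta},\qquad \varepsilon_1=-\frac{2c^3}{3\pi},\tag{5}
$$

with $c\ge0$. Setting ${\bf p}=0$ recovers the results of Ref. [13], apart from a factor of two in $\varepsilon_2$, where we agree with Ref. [3].

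The ultraviolet divergence for $d\ge2$ is proportional to $c^4$ and is absorbed into two-, three- and four-body couplings. In three dimensions we discard it as in Ref. [13], which sets the renormalized four-body coupling to zero. In two dimensions the renormalized scale $\Delta$ is a parameter of the model.

A droplet moving rigidly with velocity ${\bf u}$ is a stationary point of $F=E-{\bf u}\cdot{\bf P}+Nu^2/2$. The uniform state has ${\bf P}=N{\bf p}$, so in a volume $\mathcal V$

$$
\frac F{\mathcal V}=\frac n2({\bf v}-{\bf u})^2+\frac G2n^2+\varepsilon_d,\qquad G=g-2{\bf a}\cdot{\bf u}.\tag{6}
$$

Stationarity in ${\bf v}$ gives ${\bf v}-{\bf u}=2{\bf a}\,\partial\varepsilon_d/\partial c^2$, a shift that affects $F$ only at second order in $\varepsilon_d$. To LHY order the fluid thus moves with the droplet, and its energy density is

$$
f(n)=\frac G2n^2+\varepsilon_d,\qquad c^2=Gn+a^2n^2 .\tag{7}
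$$

The homogeneous analysis of Ref. [13] amounts to using ${\bf v}={\bf u}-n{\bf a}$ in the first term of Eq. (6) and ${\bf v}=-n{\bf a}$ in the last. The first choice adds a repulsion $a^2n^3/2$, which a uniform phase gradient removes. The second gives $c^2=gn+3a^2n^2$.

In the local density approximation a finite droplet is described by

$$
F[\Phi]=\int d{\bf r}\,\Big[\tfrac12|{\bf D}\Phi|^2+f(\rho)\Big],\qquad {\bf D}=-i\nabla-{\bf a}\rho,\quad \rho=|\Phi|^2 .\tag{8}
$$

We write $K=\int|{\bf D}\Phi|^2$ and denote by $F_N$ the infimum of $F$ over $\Phi\in H^1$ with $\int\rho=N$. We will repeatedly use the diamagnetic inequality $|\partial_j\sqrt\rho|\le|D_j\Phi|$ and the Sobolev inequalities [15].

*Quantum droplets.* We begin with the mean-field case $f=-|G|\rho^2/2$ in $d=2,3$, and let $\nu=d-1$ be the number of transverse directions. There is now no bulk repulsion, and an ordinary condensate would collapse. The gauge potential nevertheless keeps $F_N$ finite for every $N$.

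To prove this, define the column integrals

$$
\sigma=\int\rho\,dx,\quad I=\int\rho^2dx,\quad \kappa=\int|D_x\Phi|^2dx,\quad
\Pi=\int\Big[{\rm Im}\,\Phi^*\partial_x\Phi-\frac a2\rho^2\Big]dx,
$$

which are functions of ${\bf r}_\perp$. By continuity in $H^1$ it suffices to consider smooth $\Phi$ of compact support. Integration by parts in $x$ gives

$$
\nabla_\perp\Pi=2\,{\rm Re}\int dx\,(\nabla_\perp\Phi)^*D_x\Phi ,\tag{9}
$$

so that $\int|\nabla_\perp\Pi|\le K$. The Sobolev inequality then yields $\sup|\Pi|\le K/2$ for $\nu=1$ and $\|\Pi\|_2\le K/(2\sqrt\pi)$ for $\nu=2$. In both cases $\int_S|\Pi|\le K|S|^{1/\nu}/2$ for any transverse set $S$.

Choose $S=\{\sigma>s\}$, for which $|S|\le N/s$. Since $\Pi=aI/2+{\rm Re}\int\Phi^*D_x\Phi\,dx$, on $S$ we may use $aI/2\le|\Pi|+\sqrt{\sigma\kappa}$. Outside $S$ we use $I\le\sigma\max_x\rho\le s\sqrt{\sigma\kappa}$. Integrating, with $\int\sqrt{\sigma\kappa}\le\sqrt{NK}$, we find for every $s>0$

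$$
\int\rho^2d{\bf r}\le\frac Ka\Big(\frac Ns\Big)^{1/\nu}+\Big(s+\frac2a\Big)\sqrt{NK}.\tag{10}
$$

The choice $s=N(2|G|/a)^\nu$ gives

$$
F\ge\frac K4-\frac{|G|}2\Big(s+\frac2a\Big)\sqrt{NK}\ \ge\ -\frac{NG^2}{4}\Big[N\Big(\frac{2|G|}{a}\Big)^{\nu}+\frac2a\Big]^2 .\tag{11}
$$

For an upper bound take $\Phi=\sqrt{\sigma\zeta'}\,e^{ia\sigma\zeta}$, where $\zeta=\frac12\tanh(x/\ell)$ and $\sigma=N(\pi R^2)^{-\nu/2}e^{-r_\perp^2/R^2}$. The phase cancels the gauge potential along $x$, leaving

$$
F=\frac N{6\ell^2}+\int d{\bf r}_\perp\Big[\frac12|\nabla\sqrt\sigma|^2+\frac{a^2}{24}\sigma|\nabla\sigma|^2-\frac{|G|}{6\ell}\sigma^2\Big].
$$

Performing the Gaussian integrals and minimizing over $\ell$ gives

$$
F_N\le\frac{\nu N}{4R^2}+\frac{N^3}{24(\pi R^2)^\nu}\Big[\frac{2\nu a^2}{3^{1+\nu/2}R^2}-\frac{G^2}{2^\nu}\Big].\tag{12}
$$

The bracket is negative at $R=2a/|G|$. Equations (11) and (12) therefore fix the large-$N$ energy to within constant factors,

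$$
F_N\asymp-N^3G^{2d}/a^{2d-2}.\tag{13}
$$

In particular, the mean-field ground state is not the uniform liquid with energy per atom $-G^2/8a^2$ found in Ref. [13].

In three dimensions the choice $R^2=32a^2/9G^2$ in Eq. (12) shows that $F_N<0$ whenever

$$
N>\frac{32\pi}{\sqrt3}\frac{a}{G^2}.\tag{14}
$$

In two dimensions the threshold can be found exactly. The sharp inequality $\mathcal N\int\rho^2\le N\int|\nabla\sqrt\rho|^2$, with $\mathcal N\simeq5.85$, is saturated by the Townes profile [16]. It gives $F\ge0$ for $N|G|\le\mathcal N$. For larger $N$ a real Townes profile of width $R$ has $F=-C_1/R^2+C_2/R^4$ with $C_1>0$, which is negative at large $R$. Hence $F_N<0$ precisely when $N|G|>\mathcal N$, the range in which an ordinary condensate collapses.

We now include the LHY term, starting in three dimensions with $G<0$. In terms of $y=a^2n/|G|$ and $\lambda=8G^2/(15\pi^2a)$, Eq. (7) reads

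$$
\frac fn=\frac{G^2}{a^2}\Big[-\frac y2+\lambda\,y^{3/2}(y-1)^{5/2}\Big],\qquad y\ge1 .
$$

The equilibrium density $n_d$ minimizes $f/n$, and the minimum is the chemical potential $\mu_d$. This requires

$$
\lambda\,y^{1/2}(y-1)^{3/2}(8y-3)=1 .\tag{15}
$$

The left side increases from zero, so there is exactly one root. It has $c^2>0$ and $\mu_3<0$. For $\lambda\ll1$ we have $y\simeq\lambda^{-1/3}/2$ and $c\simeq an$. Restoring units,

$$
n_3\simeq\Big(\frac{15\pi^2m\hbar^3|G|}{64\,|a|^5}\Big)^{1/3},\qquad \mu_3\simeq-\frac38|G|n_3 .\tag{16}
$$

The depleted fraction $c^3/(3\pi^2n_3)\simeq5\lambda^{1/3}/32$ is small in this limit. The density exceeds the corresponding value $|G|/2a^2$ of Ref. [13] by the large factor $\lambda^{-1/3}$. The result is also invariant under $({\bf a},{\bf u})\to(-{\bf a},-{\bf u})$, as reflection requires and in contrast to the three-dimensional phase diagram given there.

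This is a single-component version of Petrov's mechanism [2]. In the droplet frame, long waves along $\pm{\bf a}$ have frequencies $(c\mp an)k$, so one branch is soft while $c$ stays large. Linearizing Eq. (8) replaces $G$ by $f''(n_3)>0$ in $c^2$, so the LHY term makes the soft branch positive.

In two dimensions we again put $c=an$ in $\varepsilon_2$, and define $t=\ln(a^2n^2/\Delta)+2/3$. The equilibrium condition becomes $G=-3a^4n^2t/4\pi$, with solution

$$
t=W_0\Big(-\frac{4\pi e^{2/3}G}{3a^2\Delta}\Big),\quad n_2=\frac{\sqrt\Delta}{a}\,e^{t/2-1/3},\quad \mu_2=-\frac{a^4n_2^3}{4\pi}\Big(t+\frac13\Big),\tag{17}
$$

where $W_0$ is the principal branch of the Lambert function. The liquid is self-bound for $G<a^2\Delta/(4\pi e)$. When $(1+|t|)a^2n_2\ll1$, both the depletion and the neglected ratio $|G|/a^2n_2=3|t|a^2n_2/4\pi$ are small.

These liquids form the interior of finite droplets. Consider Eq. (8) in $d=2,3$ with $c=a\rho$ in $\varepsilon_d$ and with $\mu_d<0$. The integrand of $F-\mu_dN$ is then non-negative. It vanishes wherever $\Phi=\sqrt{n_d}\,e^{in_d{\bf a}\cdot{\bf r}}$. Filling a ball with this state, and reducing its amplitude to zero across a shell of fixed width, gives for large $N$

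$$
0\le F_N-\mu_dN\le CN^{1-1/d}.\tag{18}
$$

Now $f(\rho)/\rho-\mu_d$ is bounded away from zero outside any fixed neighbourhood of $n_d$. In a minimizer, all but $O(N^{1-1/d})$ atoms therefore sit at densities within that neighbourhood, so the droplet has a flat top. Equation (18) also bounds $\frac12\int\rho({\bf v}-{\bf u})^2\le K/2$, which confirms that the interior is co-moving.

We next prove that a minimizer exists whenever $F_N<0$, with or without the LHY term. The method is concentration-compactness [17], with a purely transverse rescaling to accommodate the gauge potential.

Let $\Phi_l$ be a minimizing sequence. Then $K$ is bounded, by Eq. (11) in the mean-field case and by $f\ge\mu_d\rho$ otherwise. With the three-dimensional LHY term $\int\rho^5$ is bounded too. The diamagnetic and Sobolev inequalities bound $\Phi_l$ in $L^6$, hence $\rho_l\Phi_l$ in $L^2$, and hence $\Phi_l$ in $H^1$. Since $f\ge-C\rho^2$ and $F_N<0$, the $L^4$ norm does not tend to zero. Such a sequence has a subsequence that, after translations, converges weakly and almost everywhere to some $\Phi\ne0$ [17].

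Write $\Phi_l=\Phi+r_l$. The nonlinear part of ${\bf D}\Phi_l$ satisfies

$$
\big||\Phi_l|^2\Phi_l-|\Phi|^2\Phi-|r_l|^2r_l\big|\le3|\Phi|^2|r_l|+3|\Phi||r_l|^2 .
$$

The right side tends to zero in $L^2$, because $r_l$ is bounded in $L^6$ and tends to zero almost everywhere. Also $(-i\nabla-{\bf a}|r_l|^2)r_l$ tends weakly to zero in $L^2$, so $K[\Phi_l]=K[\Phi]+K[r_l]+o(1)$. The Brezis-Lieb lemma [18] splits $\int\rho$ and $\int f$ in the same way. Thus

$$
F_N=F[\Phi]+\lim_l F[r_l].\tag{19}
$$

Take any $\Psi$ containing $N'$ atoms, with $0<N'<N$, and stretch it in the transverse directions by the factor $(N/N')^{1/\nu}$. The norm, $\int f$ and $\int|D_x\Psi|^2$ are each multiplied by $N/N'$. The positive transverse kinetic energy is multiplied by less. Hence $F[\Psi]>(N'/N)F_N$.

If $\Phi$ held fewer than $N$ atoms, applying this to $\Phi$ and to $r_l$ would make the right side of Eq. (19) exceed $F_N$. So $\Phi$ holds all $N$ atoms. The same inequality gives $\lim F[r_l]\ge0$, and $\Phi$ is a minimizer.

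It follows that $F[r_l]\to0$. Since $r_l\to0$ in $L^2$, and by interpolation in $L^4$, we get $K[r_l]\to0$ and so $r_l\to0$ in $H^1$. Every state of nearly minimal energy is therefore close to a minimizer. By the argument of Cazenave and Lions [19], the set of droplets is stable under any evolution that conserves $N$ and $F$.

The surface tension of the liquid is anisotropic. Consider a planar wall whose normal makes an angle $\vartheta$ with ${\bf a}$, with density and flow depending only on the normal coordinate. The normal component of ${\bf a}\rho$ can be gauged away, but the tangential phase gradient keeps its bulk value $an_d\sin\vartheta$. This adds $\frac12a^2\rho(n_d-\rho)^2\sin^2\vartheta$ to $f-\mu_d\rho$. The first integral of the equation for $\sqrt\rho$ then gives

$$
\tau(\vartheta)=\frac12\int_0^{n_d}d\rho\,\sqrt{a^2(n_d-\rho)^2\sin^2\vartheta+2\big[f(\rho)/\rho-\mu_d\big]} .\tag{20}
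$$

In the dilute regime $\tau(\pi/2)\simeq an_d^2/4\gg\tau(0)$, which favours droplets flattened along ${\bf a}$.

In one dimension $\varepsilon_1$ is negative for both signs of the coupling. For $G<0$ the energy per atom,

$$
\frac fn=\frac{Gn}2-\frac{2}{3\pi}\,n^{1/2}(G+a^2n)^{3/2},
$$

decreases wherever it is real, so there is no equilibrium density. The flat-top solution of Ref. [13] was obtained by reversing the sign of $a^3$ in the LHY term. That term contains $|a|^3$, so the solution does not follow from Eq. (1).

At high density $\varepsilon_1\simeq-2a^3\rho^3/3\pi$, and the gauge potential in Eq. (8) can be absorbed into the phase. The sharp inequality $\int\rho^3\le(4N^2/\pi^2)\int|\partial_x\sqrt\rho|^2$ [16] then shows that the functional collapses above

$$
N_{\rm LHY}=\big(3\pi^3/16a^3\big)^{1/2}.\tag{21}
$$

In this dimension we can also dispense with the Bogoliubov approximation. Let $E_\Lambda(N,P)$ be the lowest energy of Eq. (1), three-body term included, for $N\ge2$ bosons on the line with total momentum $P$ and single-particle momenta $|k_j|\le\Lambda$. Define

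$$
\phi=\arctan a,\qquad p_0=g/2a,\qquad Q=P-Np_0 .
$$

We will prove that, as $\Lambda\to\infty$, $E_\Lambda$ decreases to $p_0P-Np_0^2/2+E_0$, where

$$
E_0=\begin{cases}\tfrac12aQ^2\cot N\phi, & Q>0,\ N\phi<\pi,\\[2pt] Q^2/2N, & Q\le0,\ N\phi\le\pi,\\[2pt] -\infty, & \text{otherwise.}\end{cases}\tag{22}
$$

The three cases are a droplet, free atoms with total energy $P^2/2N$, and collapse. The first line is the known energy of the Bethe bound state of the model without the three-body term [9,10]. What we establish is that this state is the unique, gapped ground state, that the full Hamiltonian has the same ground state in the zero-range limit, and that the collapse threshold at fixed $P$ is sharp.

Equation (2) with $p=p_0$ reduces the problem to $g=0$ and total momentum $Q$. Let $h[\Psi]$ be the energy without the three-body term. By Bose symmetry we work in the sector $x_1<\dots<x_N$, normalize $\Psi$ there, and omit the centre-of-mass integration. Each delta function contributes half its weight to the face $x_j=x_{j+1}$, so

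$$
2h=\int\sum_j|\hat p_j\Psi|^2-a\sum_{j=1}^{N-1}\int_{x_j=x_{j+1}}\Psi^*(\hat p_j+\hat p_{j+1})\Psi .
$$

The face terms can be moved into the bulk, as is done for oblique-derivative boundary problems. Put $\hat V_j=\sum_k{\rm sgn}(k-j)\,\hat p_k$. Then $\hat V_j-\hat V_{j+1}=\hat p_j+\hat p_{j+1}$, while $\sum_j\partial_j\hat V_j=0$ by antisymmetry. By the divergence theorem the sum over faces equals

$$
\int\sum_j\partial_j(\Psi^*\hat V_j\Psi)=\int\sum_j(\partial_j\Psi)^*\hat V_j\Psi .
$$

The whole two-body interaction thus becomes a constant Hermitian matrix,

$$
h=\frac12\int\sum_{j,k}(\hat p_j\Psi)^*M_{jk}(\hat p_k\Psi),\qquad M_{jk}=\delta_{jk}+ia\,{\rm sgn}(k-j).\tag{23}
$$

This identity extends from smooth functions to $H^1$, where $h$ is continuous.

The vectors $z_j=e^{2\pi ilj/N}$, $l=1,\dots,N-1$, form an orthogonal basis of the hyperplane $\sum_jz_j=0$. Summing two geometric series gives $(Mz)_j=\eta_lz_j+{\rm const}$, where the constant is independent of $j$ and

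$$
\eta_l=1-a\cot(\pi l/N).\tag{24}
$$

These are therefore the eigenvalues of the form $z^\dagger Mz$ on the hyperplane. The smallest, $\eta_1$, has the sign of $\pi-N\phi$.

Suppose first that $Q>0$ and $N\phi<\pi$, and let

$$
q_j=Q\,\frac{\sin\phi}{\sin N\phi}\,e^{i(2j-N-1)\phi},\qquad \sum_jq_j=Q .
$$

The relation $(1-ia)q_{j+1}=(1+ia)q_j$ says that all components of $Mq$ are equal. The first is $(1-ia)q_1+iaQ=aQ\cot N\phi$. The vector $z_j=(\hat p_j-q_j)\Psi$ lies in the hyperplane at every point, so the cross terms vanish when we complete the square:

$$
h=\frac12aQ^2\cot N\phi+\frac12\int z^\dagger Mz .\tag{25}
$$

The last term is non-negative and vanishes only for $\Psi_0\propto\exp(i\sum_jq_jx_j)$. This state is normalizable, since in terms of the spacings $s_j=x_{j+1}-x_j$

$$
|\Psi_0|^2=\prod_{j=1}^{N-1}\beta_je^{-\beta_js_j},\qquad \beta_j=2\sum_{k>j}{\rm Im}\,q_k=2Q\,\frac{\sin j\phi\,\sin(N-j)\phi}{\sin N\phi}>0 .\tag{26}
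$$

To obtain a gap, write $\Psi=w\Psi_0$, where $w$ depends only on the spacings and $z_j=\Psi_0\hat p_jw$. The lowest eigenvalue of the discrete Dirichlet Laplacian gives $\sum_j|\partial_{x_j}w|^2\ge4\sin^2(\pi/2N)\sum_j|\partial_{s_j}w|^2$. A product of exponential distributions with smallest rate $\beta_1$ obeys the Poincaré inequality $\langle|\nabla_sw|^2\rangle\ge(\beta_1^2/4)\,{\rm Var}\,w$ [20]. Therefore

$$
h-E_0\ge\frac{\eta_1\beta_1^2}{2}\sin^2\Big(\frac{\pi}{2N}\Big)\big(1-|\langle\Psi_0|\Psi\rangle|^2\big).\tag{27}
$$

For $N=2$ the coefficient is $a^2Q^2/4$, the exact binding energy of the pair.

For the remaining cases write $\Psi=\exp(iQ\sum_jx_j/N)\,\psi$, where $\psi$ has zero total momentum. Equation (2) gives

$$
h[\Psi]=\frac{Q^2}{2N}+h[\psi]-\frac{2aQ}{N}\Big\langle\sum_{j<k}\delta(x_j-x_k)\Big\rangle .\tag{28}
$$

When $\psi$ is dilated by a factor $L$, the last two terms scale as $L^{-2}$ and $L^{-1}$. If $Q\le0$ and $N\phi\le\pi$, both are non-negative, the first because $\eta_1\ge0$. Taking $L\to\infty$ shows that the infimum is $Q^2/2N$.

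Otherwise choose $\psi\propto\exp(i\sum_j\tilde q_jx_j/L)$ with $\tilde q_j=e^{i(2j-N-1)\pi/N}$. It is normalizable, with decay rates proportional to $\sin^2(\pi j/N)$. Since $\tilde q$ is the $l=1$ eigenvector, $h[\psi]=N\eta_1/2L^2$. As $L\to0$, Eq. (28) tends to $-\infty$ if $N\phi>\pi$, and also if $N\phi=\pi$ and $Q>0$. Hence $\inf h=E_0$ in every case.

It remains to restore the three-body term and the cut-off. The former is non-negative and the latter only restricts the trial states, so Eq. (22) gives a lower bound for every $\Lambda$.

For the converse, take any smooth symmetric $\Psi$ with compact support in the relative coordinates. For each triple of atoms multiply it by $\chi(r)$, where $r$ is the distance from the set $x_j=x_k=x_l$. Here $\chi=0$ for $r<b^2$, $\chi=1$ for $r>b$, and $\chi=\ln(r/b^2)/\ln(1/b)$ in between. That set has codimension two, so the squared $H^1$ norm of the change is $O(1/\ln(1/b))$ as $b\to0$. After smoothing, we obtain states that vanish near all triple coincidences and whose energies $h$ approach $\inf h$.

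The projection of such a state onto $|k_j|\le\Lambda$ converges to it in every Sobolev norm. The three-body energy is continuous in $H^2$, and so tends to zero. This proves Eq. (22). In the droplet case, Eq. (27) also shows that the ground states at finite $\Lambda$ converge in norm to $\Psi_0$, up to a phase.

The exact droplet has velocity $u=\partial E/\partial P=p_0+aQ\cot N\phi$. For $N\phi\ne\pi/2$, its energy in the co-moving frame is

$$
F=-\frac{G^2}{8a^2}\Big(\frac{\tan N\phi}{a}-N\Big).\tag{29}
$$

As $a\to0$ this reduces to McGuire's result $-G^2(N^3-N)/24$ [21]. The inverse mean spacing $\beta_j\propto\cos[(N-2j)\phi]-\cos N\phi$ varies across the whole droplet, so the exact state has no flat top either.

The thresholds $\pi/\phi$ and $N_{\rm LHY}$ belong to different orders of limits. Equation (21) assumes small $a$ at fixed interaction range, whereas Eq. (22) removes the range at fixed $a$. The three-body coupling is only marginally irrelevant, so at weak coupling the second regime is approached slowly. For the value $|a|\simeq6\times10^{-36}\,{\rm J\,s}\simeq0.057\hbar$ estimated for $^{39}$K in Ref. [13], Eq. (22) excludes collapse up to about 55 atoms for any cut-off, while Eq. (21) predicts collapse near 180 atoms.

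*Outlook.* We have extended the LHY energy of the density-dependent gauge theory to arbitrary flow and obtained the co-moving liquids that it supports. In two and three dimensions we proved that the energy functional has stable droplets of finite atom number. The gauge potential alone binds them without collapse, and quantum fluctuations make their density saturate. In one dimension we determined the zero-range ground-state energy for all couplings, atom numbers and momenta.

Two limitations remain. The functional (8) rests on the Bogoliubov and local density approximations, and the saturation densities depend on the renormalized few-body couplings, which a microscopic model must supply. In one dimension we have not calculated the crossover between the two collapse thresholds at finite range. Lattice experiments with a few atoms and large statistical angles [8] may offer a setting in which to study that crossover.

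**References**

[1] T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. 106, 1135 (1957).

[2] D. S. Petrov, Phys. Rev. Lett. 115, 155302 (2015).

[3] D. S. Petrov and G. E. Astrakharchik, Phys. Rev. Lett. 117, 100401 (2016).

[4] M. Schmitt et al., Nature 539, 259 (2016); C. R. Cabrera et al., Science 359, 301 (2018).

[5] U. Aglietti, L. Griguolo, R. Jackiw, S.-Y. Pi, and D. Seminara, Phys. Rev. Lett. 77, 4406 (1996).

[6] M. J. Edmonds, M. Valiente, G. Juzeliūnas, L. Santos, and P. Öhberg, Phys. Rev. Lett. 110, 085301 (2013).

[7] K.-X. Yao, Z. Zhang, and C. Chin, Nature 602, 68 (2022); A. Frölian et al., Nature 608, 293 (2022).

[8] B. Bakkali-Hassani et al., arXiv:2602.20421; I. Tesfaye et al., arXiv:2609.09125.

[9] A. G. Shnirman, B. A. Malomed, and E. Ben-Jacob, Phys. Rev. A 50, 3453 (1994).

[10] D. Sen, arXiv:cond-mat/9612077.

[11] B. Basu-Mallick, T. Bhattacharyya, and D. Sen, arXiv:hep-th/0305252; arXiv:1210.8258.

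[12] L. Griguolo and D. Seminara, arXiv:hep-th/9709075.

[13] M. Edmonds and P. Öhberg, arXiv:2504.18220.

[14] M. J. Edmonds, M. Valiente, and P. Öhberg, arXiv:1408.6886; M. Arazo, M. Guilleumas, R. Mayol, V. Delgado, and A. Muñoz Mateo, Phys. Rev. A 108, 053302 (2023).

[15] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001); V. Maz'ya, *Sobolev Spaces*, 2nd ed. (Springer, 2011).

[16] M. I. Weinstein, Commun. Math. Phys. 87, 567 (1983); B. Sz.-Nagy, Acta Sci. Math. (Szeged) 10, 64 (1941).

[17] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire 1, 109 and 223 (1984).

[18] H. Brezis and E. Lieb, Proc. Amer. Math. Soc. 88, 486 (1983).

[19] T. Cazenave and P.-L. Lions, Commun. Math. Phys. 85, 549 (1982).

[20] S. Bobkov and M. Ledoux, Probab. Theory Relat. Fields 107, 383 (1997).

[21] J. B. McGuire, J. Math. Phys. 5, 622 (1964).
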